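\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\tG}{\widetilde G}

\title{A Kuratowski theorem for circular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\em circular} if it has a drawing in the plane, without crossings, in which every edge moves anticlockwise around the origin. We prove that a strongly connected digraph with no parallel edges, and with all in-degrees and out-degrees at least two, is circular if and only if it has none of six small digraphs as a butterfly minor. This answers a question of Berger, Carter and Seymour, repairs a conjecture of Seymour, and determines which of these digraphs are butterfly minors of cylindrical grids.
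\end{abstract}

\section{Introduction}

Digraphs here are finite and may have loops and parallel edges, and all paths, walks and cycles are directed. A loop counts as a cycle, and adds one to the in-degree and to the out-degree of its vertex. A digraph is {\em circular} if it can be drawn in the plane, without crossings and avoiding the origin, so that the polar angle strictly increases along every edge. Our goal is to find the obstructions to such a drawing.

The problem comes from Thomassen's solution~\cite{thomassen} of the two paths problem in acyclic digraphs. Suppose that an acyclic digraph has two sources and two sinks, and its other vertices have in-degree and out-degree at least two. Thomassen showed that the only thing that can prevent two prescribed disjoint paths from the sources to the sinks is a drawing in a disc. Seymour~\cite{seymour} asked what happens when the disc is closed up into an annulus. He conjectured that if a strongly 2-connected digraph is drawn in an annulus with crossings, and each of its cycles has winding number one, then it has a drawing of the same kind without crossings.

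The hypothesis can be put combinatorially. A {\em weighting} of $G$ assigns real weights to the edges so that every cycle has total weight one, and $G$ is {\em weightable} if it has one. Circular digraphs are weightable, since a simple closed curve cannot go around the origin twice. An edge $uv$ with $u\ne v$ is {\em contractible} if it is the only edge with tail $u$ or the only edge with head $v$. A {\em butterfly minor} is obtained by deleting vertices and edges and contracting contractible edges. For $k\ge3$, the {\em double cycle} $D_k$ has vertex set $\mathbb Z_k$ and edges from each $i$ to $i+1$ and to $i-1$. Adapting an argument of Seymour and Thomassen~\cite{even}, Seymour~\cite{seymour} proved:

\begin{thm}\label{weightable}
A digraph is weightable if and only if it has no $D_k$ with $k\ge 3$ as a butterfly minor.
\end{thm}
(He excludes ``weak $k$-double-cycles'' as subdigraphs. Each of these contracts to $D_k$.)

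Berger, Carter and Seymour~\cite{bcs} disproved the conjecture, and gave a construction for all weightable digraphs that starts from the circular ones. They left open the question that had prompted their work: is there a theorem saying that a suitably connected digraph is circular exactly when it contains no obstruction of some given type? We prove such a theorem, under a degree condition like Thomassen's.

Call a digraph {\em reduced} if it is strongly connected, has no parallel edges, and has all in-degrees and out-degrees at least two. This includes the strongly 2-connected digraphs (on at least three vertices, without parallel edges). A {\em triad} consists of three vertex-disjoint cycles $C_1,C_2,C_3$ such that for each $i$ some path from $C_i$ to $C_{i+1}$ avoids $C_{i+2}$, with subscripts modulo three. A circular digraph has no triad, because its disjoint cycles are nested and the middle one of any three separates the other two.

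Figure~\ref{fig} shows three digraphs with triads. Each has vertices $a,b,c$ with a loop at each. In addition:
\begin{itemize}
\item the {\em looped triangle} has edges $ab,bc,ca$;
\item the {\em looped claw} has a vertex $z$, with edges to and from each of $a,b,c$;
\item the {\em looped book} has vertices $u,v$ and edges $av,bv,vc,cu,vu,ua,ub$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>={Stealth[scale=1.1]},v/.style={circle,fill,inner sep=1.5pt},
 every loop/.style={min distance=7mm}]
\node[v](a) at (0,0){}; \node[v](b) at (2,0){}; \node[v](c) at (1,1.6){};
\path[->] (a) edge (b) (b) edge (c) (c) edge (a)
 (a) edge[out=170,in=250,loop] () (b) edge[out=290,in=10,loop] ()
 (c) edge[out=50,in=130,loop] ();
\node[v](z) at (5.3,.6){}; \node[v](a2) at (4.2,0){};
\node[v](b2) at (6.4,0){}; \node[v](c2) at (5.3,1.8){};
\foreach \x in {a2,b2,c2}
 \path[->] (z) edge[bend left=20] (\x) (\x) edge[bend left=20] (z);
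\path[->] (a2) edge[out=170,in=250,loop] () (b2) edge[out=290,in=10,loop] ()
 (c2) edge[out=50,in=130,loop] ();
\node[v,label=left:$v$](v) at (8.6,.5){}; \node[v,label=right:$u$](u) at (11.6,.5){};
\node[v](a3) at (10.1,1){}; \node[v](b3) at (10.1,2){}; \node[v](c3) at (10.1,-.1){};
\path[->] (a3) edge (v) (b3) edge (v) (u) edge (a3) (u) edge (b3)
 (v) edge (u) (v) edge (c3) (c3) edge (u)
 (a3) edge[out=50,in=130,loop] () (b3) edge[out=50,in=130,loop] ()
 (c3) edge[out=230,in=310,loop] ();
\end{tikzpicture}
\caption{The looped triangle, the looped claw and the looped book.}\label{fig}
\end{figure}

These three, together with $D_3,D_4,D_5$, are the {\em six obstructions}. Our main result is:

\begin{thm}\label{main}
For a reduced digraph $G$, the following are equivalent:
\begin{itemize}
\item $G$ is circular;
\item $G$ is weightable and has no triad;
\item none of the six obstructions is a butterfly minor of $G$.
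\end{itemize}
\end{thm}
None of the six can be omitted: each is reduced, and deleting any edge from one of them leaves a weightable digraph with no triad.

Some degree condition is necessary. For instance, take a nonplanar acyclic digraph with one source and one sink, and add an edge from the sink to the source. The result is weightable and has no triad. But the degree condition can always be achieved by contraction. A {\em reduction} of a strongly connected digraph is obtained by contracting contractible edges, and deleting edges that are parallel to others, for as long as possible. We obtain the structure of all strongly connected digraphs that exclude the six:

\begin{thm}\label{general}
Let $H$ be a reduction of a strongly connected digraph $G$. Then $G$ has none of the six obstructions as a butterfly minor if and only if $H$ is circular.
\end{thm}

There are two further consequences. First, Seymour's conjecture becomes true if its hypothesis is also imposed on one covering digraph. A drawing in an annulus lifts to the connected threefold covering space, which is again an annulus. We call the lifted drawing the {\em threefold cover}.

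\begin{thm}\label{cover}
Let a reduced digraph $G$ be drawn in an annulus, possibly with crossings, with every cycle of winding number one. Then $G$ has such a drawing without crossings if and only if every cycle of the threefold cover has winding number one.
\end{thm}

Second, planar graphs are the minors of grids, so Wagner's form of Kuratowski's theorem lists the obstructions to being a minor of a grid. In the directed grid theorem~\cite{grid}, the grid is replaced by the {\em cylindrical grid}, which consists of $k$ concentric anticlockwise cycles and $2k$ radial paths directed alternately inwards and outwards. A digraph $H$ has the {\em Erd\H{o}s--P\'osa property} if for each $m$ there exists $n$ such that every digraph has either $m$ disjoint subdigraphs with $H$ as a butterfly minor, or a set of at most $n$ vertices meeting all such subdigraphs. Akhoondian Amiri, Kawarabayashi, Kreutzer and Wollan~\cite{akkw} proved that a strongly connected digraph has this property if and only if it is a butterfly minor of a cylindrical grid. We show:

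\begin{thm}\label{grids}
A loopless reduced digraph is a butterfly minor of a cylindrical grid (equivalently, has the Erd\H{o}s--P\'osa property) if and only if it has none of the six obstructions as a butterfly minor.
\end{thm}

Circular digraphs, and butterfly minors of cylindrical grids, have previously been characterized by conditions on the dual of a planar embedding~\cite{auer,bensmail}. Those results ask for a suitable embedding, and do not say what prevents one.

Here is the plan. Section 2 finds the minimal digraphs with a triad. In Sections 3 and 4 we unroll a weightable digraph with no triad into an infinite acyclic digraph, and show that two disjoint paths in it can never change places. This is the main step. Section 5 turns it into a drawing, and Section 6 proves \ref{cover} and \ref{grids}.

Several ideas are borrowed. Triads are modelled on the asteroidal triples of Lekkerkerker and Boland~\cite{lb}. Advancing two paths in topological order is the method of Fortune, Hopcroft and Wyllie~\cite{fhw}, and ordering pairs of edges to obtain a drawing is familiar from level planarity~\cite{fpss}. The use of circulation duality in \ref{cut} is as in Seb\H{o}'s work on cyclic orders~\cite{sebo}. The proof of \ref{main} uses \ref{weightable}, but neither Thomassen's theorem nor the construction of~\cite{bcs}.

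\section{Triads and butterfly minors}

If $P$ is a path or cycle, $P[u,v]$ denotes its subpath from $u$ to $v$.

\begin{thm}\label{closed}
Let $G'$ be obtained from $G$ by contracting a contractible edge, or by deleting an edge that is parallel to another. Then $G'$ is weightable if and only if $G$ is, and $G'$ has a triad if and only if $G$ does.
\end{thm}
\Proof
For parallel edges this is clear. So by symmetry we may assume that $G'=G/e$, where $e=uv$ is the only edge with tail $u$. The cycles of $G$ and $G'$ correspond bijectively. Moving the weight of $e$ onto each edge with head $u$ changes the weight of no cycle, so we need only consider weightings that vanish on $e$. The first statement follows.

Every cycle containing $u$ also contains $v$, and we can arrange the same for the three paths of a triad, whether they are given in $G$ or lifted from $G'$. Two such paths or cycles are disjoint in $G$ exactly when they are disjoint in $G'$. This proves \ref{closed}.~\bbox

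Let $\mathcal L$ be a set of disjoint cycles in a strongly connected digraph. A {\em step} is a path whose ends lie in different members of $\mathcal L$ and whose internal vertices lie in none. Let $\Gamma(\mathcal L)$ be the digraph with vertex set $\mathcal L$ that has an edge from $L$ to $L'$ when there is a step from $L$ to $L'$. It is strongly connected. The following is immediate from the definitions.

\begin{thm}\label{gamma}
Any three members of $\mathcal L$ on a common cycle of $\Gamma(\mathcal L)$ form a triad. If $\Gamma(\mathcal L)$ has no cycle of length at least three, then it is a tree with each edge directed both ways, and three members form a triad exactly when none lies between the other two in this tree. In particular, if no three members form a triad, then $\Gamma(\mathcal L)$ is a path with each edge directed both ways.
\end{thm}

\begin{thm}\label{three}
Every digraph with a triad has the looped triangle, the looped claw or the looped book as a butterfly minor.
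\end{thm}
\Proof
Let $G$ be a counterexample with as few vertices and edges as possible. Then $G$ is the union of the three cycles of a triad and three steps joining them in cyclic order. If one of the cycles is not a loop, it has a vertex of out-degree one, and by \ref{closed} we can contract an edge. So the cycles are loops, at vertices $a,b,c$ say, which we call {\em terminals}. Let the steps be $P_1$ from $a$ to $b$, $P_2$ from $b$ to $c$, and $P_3$ from $c$ to $a$. By minimality, deleting any edge destroys all triads. In particular, every triad consists of the three loops. Let $K=G\setminus\{a,b,c\}$.

\claim{1}{$K$ is acyclic.}
Suppose that $Z$ is a cycle of $K$, and let $\Gamma$ be the digraph of steps for $Z$ and the three loops. Since $Z$ is in no triad, it is in no cycle of $\Gamma$ of length at least three. So it is joined in both directions to some terminal, say $a$. If $\Gamma$ had a cycle through $a,b,c$, then $Z$ and the loops at $b,c$ would form a triad. Hence, by \ref{gamma}, $\Gamma$ is a star with centre $Z$.

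For each terminal $i$, choose a step $I_i$ from $i$ to a vertex $e_i$ of $Z$, and a step $O_i$ from a vertex $x_i$ of $Z$ to $i$. We may choose them so that $I_i,I_j$ are disjoint unless $e_i=e_j$, and $O_i,O_j$ are disjoint unless $x_i=x_j$. For $i\ne j$, the paths $I_i$ and $O_j$ do not meet outside $Z$, since there is no step from $i$ to $j$.

List the six symbols $e_i,x_i$ in their order around $Z$, putting $e$'s before $x$'s at the same vertex. Choose the vertex where the list starts so that every initial segment has at least as many $e$'s as $x$'s. Cut the list into {\em blocks} at every point where the two counts are equal. Different blocks occupy disjoint subpaths of $Z$.

Suppose that some block is $e_ix_i$. Read the other four symbols in cyclic order, starting after this block. The first is $e_j$ for some $j$, and it precedes $x_l$, where $l$ is the third terminal. Then $I_j\cup Z[e_j,x_l]\cup O_l$ is disjoint from $I_i\cup Z[e_i,x_i]\cup O_i$. The latter includes a cycle through $i$ other than the loop, and this cycle forms a triad with the loops at $j$ and $l$, a contradiction.

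So there is no such block. We claim that for one of the two cyclic orders of the terminals, $e_i$ precedes $x_j$ in the list whenever $j$ is the successor of $i$. If there is one block, its pattern is $eeexxx$ or $eexexx$. At most one pair $e_i,x_j$ is then in the wrong order, and one of the two cyclic orders avoids it. If there are two blocks, then after renaming one is $e_ax_b$ and the other has pattern $eexx$, and the order $a,b,c$ works. If there are three blocks, they define a permutation of the terminals with no fixed point, which is the required order. Thus the three loops still form a triad after we delete the edge of $Z$ entering the starting vertex, a contradiction. This proves (1).

\medskip
The interiors of $P_1,P_2,P_3$ are not pairwise disjoint, since otherwise $G$ contracts to the looped triangle. In a topological order of $K$, let $v$ be the first vertex that lies on two of them, say on $P_1$ and $P_2$. By rerouting $P_2$ along $P_1$, we may assume that these two meet in $K$ in a path $S$, from $v$ to $v'$ say. Let $B_1=P_1[v',b]$ and $B_2=P_2[v',c]$.

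If $P_3$ contains a vertex $z$ of $S$, then there are paths through $K$ from all three terminals to $z$, and from $z$ to all three. By (1) these include an in-tree and an out-tree that meet in $K$ only at $z$, and we obtain the looped claw. So $P_3$ avoids $S$. It meets $B_1$, for otherwise the cycle $P_2[b,v]\cup S\cup B_1$ forms a triad with the loops at $a,c$. Let $u,u'$ be the first and last internal vertices of $P_3$ in $B_1\cup B_2$.

If $u\in B_2$, then the cycle $P_3[c,u]\cup B_2[u,c]$ avoids $P_1$, and forms a triad with the loops at $a,b$. So $u\in B_1$. If $u'\in B_2$, then the cycle
$$P_1[a,v']\cup B_2[v',u']\cup P_3[u',a]$$
avoids the path $P_3[c,u]\cup B_1[u,b]$, and forms a triad with the loops at $b,c$. So $u'\in B_1$, and by (1) it is not earlier than $u$ in $B_1$. Now the union of $P_1$, $P_2$, $P_3[c,u]$, $P_3[u',a]$ and the loops contracts to the looped book, a contradiction. This proves \ref{three}.~\bbox

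We can now prove part of \ref{main}, with no assumption on degrees.

\begin{thm}\label{equiv}
A digraph is weightable and has no triad if and only if it has none of the six obstructions as a butterfly minor.
\end{thm}
\Proof
The double cycles are not weightable, and the other three obstructions have triads, so ``only if'' follows from \ref{closed}. Conversely, suppose that $G$ has none of the six as a butterfly minor. By \ref{three}, $G$ has no triad. For $k\ge6$, the cycles of length two on $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ form a triad in $D_k$. So by \ref{closed} no $D_k$ is a butterfly minor of $G$, and $G$ is weightable by \ref{weightable}. This proves \ref{equiv}.~\bbox

\section{Layers}

In this section and the next, $G$ is a strongly connected weightable digraph with at least one edge and with no triad.

We begin by unrolling $G$. For any function $\phi$ on $V(G)$, adding $\phi(u)-\phi(v)$ to the weight of each edge $uv$ takes weightings to weightings. Subtracting a small constant from all weights leaves every cycle positive. Taking $\phi$ to be the distance from a fixed vertex $r$ under these smaller weights, we obtain a weighting $w$ that is positive on every edge.

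Every closed walk has integer weight, so all walks from $r$ to a vertex $v$ have the same weight $\theta(v)$ modulo one. By perturbing $\phi$ we may assume that the values $\theta(v)$ are distinct. Let $\tG$ have as vertices the pairs $(v,t)$ with $v\in V(G)$ and $t\equiv\theta(v)$ modulo one. For each edge $uv$ of $G$, let it have an edge from each $(u,t)$ to $(v,t+w(uv))$. We call $t$ the {\em time} of $(v,t)$, and write $t(x)$ for the time of a vertex $x$ of $\tG$.

Distinct vertices of $\tG$ have distinct times, and time increases along edges, so every walk in $\tG$ is a path. Let $\tau$ be the automorphism that adds one to all times. A path from $x$ to $\tau x$ projects to a closed walk of $G$ of weight one, which is therefore a cycle.

A {\em line} is a two-way infinite path of $\tG$, and a {\em ray} is a one-way infinite path. The preimage of a cycle of $G$ is a line. For a line $P$ and a vertex $x$ of $P$, we write $P^{\le x}$ and $P^{\ge x}$ for the two rays of $P$ with end $x$. We use the same letter for a cycle or vertex set of $G$ and for its preimage.

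Let $k$ be the maximum number of disjoint cycles in $G$.

\begin{thm}\label{cut}
There is a set $X$ of $k$ vertices of $G$, and a function $s:V(\tG)\to\mathbb Z$ with $s(\tau x)=s(x)+1$ for all $x$, such that for every edge $xy$ of $\tG$ we have $s(y)\le s(x)+1$ if $y\in X$, and $s(y)\le s(x)$ otherwise.
\end{thm}
\Proof
For an edge $e$ of $G$ with a lift $xy$, let $f(e)=\lfloor t(y)\rfloor-\lfloor t(x)\rfloor$. This is an integer weighting. Consider the linear program of maximizing the total $f$-weight of a nonnegative circulation with at most one unit of flow through each vertex. It is a network flow problem, so both it and its dual have integral optimal solutions, and the optimum is $k$. Thus there are integers $\eta(v)\ge0$ and $\pi(v)$ for $v\in V(G)$, with $\sum_v\eta(v)=k$, such that
$$f(uv)+\pi(v)-\pi(u)\le \eta(v)$$
for every edge $uv$. The sum of $\eta$ over any cycle is at least one. Since there are $k$ disjoint cycles, $\eta$ is the indicator function of a set $X$ of $k$ vertices. Define $s(v,t)=\lfloor t\rfloor+\pi(v)$. This proves \ref{cut}.~\bbox

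Fix $X$ and $s$. Every cycle meets $X$, so in any set of $k$ disjoint cycles, each contains exactly one vertex of $X$. By \ref{gamma}, we can number $X=\{x_1,\ldots,x_k\}$ so that there are disjoint cycles $L_1,\ldots,L_k$ with $x_i\in L_i$, such that there is a step from $L_i$ to $L_j$ if and only if $|i-j|=1$. We call any such sequence a {\em layering}, and its terms {\em layers}. We use the word ``step'' in $\tG$ as well. The results below hold for every layering.

Let $x_i^n$ be the lift of $x_i$ with $s(x_i^n)=n$. Since $s-t$ is bounded, \ref{cut} has the following consequences.
\begin{itemize}
\item[(S1)] If no vertex of a path, except possibly the first, is in $X$, then $s$ does not increase along the path. In particular, its vertices have distinct projections.
\item[(S2)] For each $n$, the first vertex of a line with $s\ge n$ is $x_i^n$ for some $i$. So a line that meets no layer except $L_h$ contains every $x_h^n$. Similarly, every ray meets the layers infinitely often, and two disjoint rays running in the same direction of time cannot both meet only $L_h$.
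\item[(S3)] If $x_h$ is the only vertex of $X$ in a cycle $L$, then $s=n$ on $L[x_h^n,x_h^{n+1}]$, except at its last vertex.
\end{itemize}
There are two symmetries. We may reverse the order of the layers. We may also reverse all edges and the direction of time, replacing $s$ by the function that equals $1-s$ on $X$ and $-s$ elsewhere.

\begin{thm}\label{separate}
Let $a<h<b$, and let $Z$ be a cycle of $G$ that meets $L_h$ and is disjoint from $L_a,L_b$. Then $Z$ meets every path between $L_a$ and $L_b$, in either direction.
\end{thm}
\Proof
Using steps and the layers $L_a,\ldots,L_h$, we find paths in both directions between $L_a$ and $Z$ that avoid $L_b$. Likewise there are paths in both directions between $L_b$ and $Z$ that avoid $L_a$. A path between $L_a$ and $L_b$ avoiding $Z$ would complete a triad. This proves \ref{separate}.~\bbox

\begin{thm}\label{replace}
If a cycle $L'$ contains $x_h$ and is disjoint from all layers except $L_h$, then replacing $L_h$ by $L'$ gives a layering.
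\end{thm}
\Proof
By \ref{gamma}, the new cycles can be arranged in some order so that there are steps exactly between consecutive ones. If $a<c<b$, then the cycle containing $x_c$ meets every path from $x_a$ to $x_b$; for $c=h$ this is \ref{separate}. So it lies between the cycles containing $x_a$ and $x_b$, and the order is unchanged. This proves \ref{replace}.~\bbox

The next lemma lets us move a layer out of the way of a path. The point is that the new layer avoids all translates of the path.

\begin{thm}\label{avoid}
Let $Q$ be a line that meets no layer except $L_h$. Let $R$ be a path of $\tG$ that meets $L_h$ and is disjoint from $Q$ and from $X$. Then there is a cycle $L'$ of $G$ containing $x_h$ that is disjoint from the other layers and from the projection of $R$.
\end{thm}
\Proof
Let $y$ be a vertex of $R$ in $L_h$, and let $n=s(y)$. By (S3), $t(x_h^n)<t(y)<t(x_h^{n+1})$. By (S2), $Q$ contains $x_h^n$ and $x_h^{n+1}$. Let $L'$ be the projection of $Q[x_h^n,x_h^{n+1}]$.

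Suppose that a vertex $z$ of $R$ lies on the line $L'$, and let $m=s(z)$. By (S3), $z$ lies between $x_h^m$ and $x_h^{m+1}$, so $m\ne n$ because $R$ avoids $Q$. If $m>n$ then $z$ comes after $y$ in $R$, and if $m<n$ then $z$ comes before $y$. Either way $s$ increases somewhere along $R$, contrary to (S1). This proves \ref{avoid}.~\bbox

\section{Two paths cannot change places}

A line {\em starts along} $L_i$ if it coincides with $L_i$ at all sufficiently early times, and {\em ends along} $L_i$ if it does so at all sufficiently late times. We first exclude three configurations.

\begin{thm}\label{two}
There do not exist disjoint lines $P,Q$ meeting no layers except $L_h,L_{h+1}$, such that $P$ starts along $L_h$ and ends along $L_{h+1}$, and $Q$ starts along $L_{h+1}$ and ends along $L_h$.
\end{thm}
\Proof
Suppose they exist. By (S2), for each $n$, each of $P,Q$ contains exactly one of $x_h^n,x_{h+1}^n$, and this is its first vertex with $s\ge n$. So for some $n$, $P$ has a subpath from $x_h^n$ to $x_{h+1}^{n+1}$, and $Q$ has a subpath from $x_{h+1}^n$ to $x_h^{n+1}$, both with no internal vertex in $X$. By (S1) and \ref{cut}, $s=n$ on both subpaths except at their last vertices. Distinct vertices with $s=n$ have distinct projections, so the two subpaths together project to a cycle of $G$. Its weight is two, a contradiction. This proves \ref{two}.~\bbox

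\begin{thm}\label{one}
A line that meets no layer except $L_h$ intersects every path of $\tG$ between $L_{h-1}$ and $L_{h+1}$, in either direction.
\end{thm}
\Proof
Suppose that $Q$ is such a line and is disjoint from such a path. Take the path minimal, and let $R$ be its interior. Then $R$ meets $L_h$ and no other layer, and $R$ avoids $X$ since $Q$ contains every $x_h^n$. The cycle given by \ref{avoid} contradicts \ref{separate}. This proves \ref{one}.~\bbox

\begin{thm}\label{four}
Let $Q$ be a line that includes exactly one step, from $L_h$ to $L_{h+1}$. Then $Q$ intersects every path of $\tG$ from $L_{h-1}$ to $L_{h+2}$.
\end{thm}
\Proof
Suppose that $P$ is such a path disjoint from $Q$. We take $P$ minimal, so its interior meets no layers except $L_h,L_{h+1}$. Let the step of $Q$ be $U$, from $u$ to $u'$.

\claim{1}{We may assume that $Q=L_h^{\le u}\cup U\cup L_{h+1}^{\ge u'}$.}
Let $x_h^n$ be the last vertex of $Q^{\le u}$ in $X$, and let $x_{h+1}^m$ be the first vertex of $Q^{\ge u'}$ in $X$. By (S1) and (S3), $s(u)=n$, so $Q[x_h^n,u]\cup L_h[u,x_h^{n+1}]$ projects to a cycle $L_h'$. Define $L_{h+1}'$ symmetrically from $Q[u',x_{h+1}^m]$. By (S1), the vertices of $Q[x_h^n,x_{h+1}^m]$ have distinct projections. Hence $L_h'$ and $L_{h+1}'$ are disjoint from each other and from the interior of $U$. Two applications of \ref{replace} show that they can replace $L_h,L_{h+1}$.

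It remains to show that $P$ avoids $(L_h')^{\le u}$, for then by symmetry it also avoids $(L_{h+1}')^{\ge u'}$. By \ref{one}, the line $Q^{\le u}\cup L_h^{\ge u}$ meets $P$ before $P$ first reaches $L_{h+1}$. Let $y$ be the first vertex of $P$ in this line. Then $y$ is in $L_h$ and is later than $u$, and no internal vertex of $P$ before $y$ is in $X$. By (S3) we have $s(y)\ge n$, and $s(y)\ge n+1$ if $y\in X$. So by \ref{cut} and (S1), $s\ge n$ at every vertex of $P$ before $y$. But every vertex of $(L_h')^{\le u}$ either belongs to $Q$ or has $s<n$, and the vertices of $P$ from $y$ onwards are later than $u$. This proves (1).

\medskip
Call a step from $L_{h+1}$ to $L_h$ {\em crossing} if it starts before time $t(u')$ and ends after time $t(u)$.

\claim{2}{There is no crossing step.}
Suppose that $V$ is one. Extend $V$ backwards along $L_{h+1}$ and forwards along $L_h$ to a line $W$. Then $W$ can meet $Q$ only in the interior of $U$, and it does so by \ref{two}. Let $y,y'$ be the first and last vertices of $W$ in $P\cup U$.

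If $y\in U$, then the line $W^{\le y}\cup Q^{\ge y}$ meets no layer except $L_{h+1}$ and avoids $P$, contrary to \ref{one}. If $y'\in U$, the same holds for $Q^{\le y'}\cup W^{\ge y'}$ and $L_h$. So $y,y'$ are both internal vertices of $P$. But then $Q$ and $W^{\le y}\cup P[y,y']\cup W^{\ge y'}$ contradict \ref{two}. This proves (2).

\medskip
Choose a step $V$ from $L_{h+1}$ to $L_h$, translated so that it starts at a time in $[t(u'),t(u')+1)$. Since $\tau^{-1}V$ is not crossing, $V$ ends no later than $\tau u$. Hence $U$, a subpath of $L_{h+1}$, $V$, and a subpath of $L_h$ form a path from $u$ to $\tau u$. Let $Z$ be the cycle to which it projects. We will show that $P$ avoids the line $Z$, which contradicts \ref{separate}.

Let $y$ be the first vertex of $P$ in $L_h$, and $y'$ its last vertex in $L_{h+1}$. Then $y$ precedes $y'$, and by (1),
$$t(u)<t(y)<t(y')<t(u').$$
Between times $t(u)$ and $t(u')$ the line $Z$ coincides with $U$, so $P[y,y']$ avoids it.

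The part of $P$ up to $y$ is a step from $L_{h-1}$ to $L_h$. If its interior met a translate of $U$, there would be a step from $L_{h-1}$ to $L_{h+1}$. If its interior met a translate of $V$, there would be a step from $L_{h+1}$ to $L_h$ ending at $y$, and such a step is crossing. So this part of $P$ avoids $Z$, and by symmetry so does the part from $y'$ onwards. This proves \ref{four}.~\bbox

Now let $P,Q$ be any two disjoint lines, and let $t$ be a real number. We define which of them is {\em lower before $t$}. Let the last vertices of $P,Q$ that belong to layers and have time at most $t$ lie in $L_p,L_q$ respectively.
\begin{itemize}
\item If $p\ne q$, then $P$ is lower if $p<q$, and $Q$ is lower if $q<p$.
\item If $p=q$, consider the steps included in $P$ or $Q$ that end at time at most $t$. They exist by (S2), and the one that ends last ends in $L_p$. If it comes from $L_{p-1}$, the line that includes it is lower. Otherwise the other line is lower.
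\end{itemize}
We define {\em lower after $t$} in the same way with time reversed. It uses the layers $L_{p'},L_{q'}$ that $P,Q$ first visit at times at least $t$, and, if $p'=q'$, the first step that starts at time at least $t$. The main result of this section is:

\begin{thm}\label{key}
For any two disjoint lines and any time $t$, the line that is lower before $t$ is also lower after $t$.
\end{thm}
\Proof
Let the lines be $P,Q$, with $p,q,p',q'$ as above. We first simplify their distant past. If $p\ne q$, we make each line follow a layer until its last visit to a layer at time at most $t$. If $p=q$, let $S$ be the last step that ends at time at most $t$, and suppose that it belongs to $P$. We make $P$ follow a layer until the start of $S$. We make $Q$ follow $L_p$ until its last visit to a layer before the end of $S$; that visit is to $L_p$, by the choice of $S$.

Simplify the distant future in the same way, with time reversed, and call the resulting lines $P_t,Q_t$. They are disjoint. They start along different layers, and the one with the smaller index belongs to the line that is lower before $t$. The same holds for their ends and the line that is lower after $t$. So if the theorem fails at $t$, then $P_t,Q_t$ form a {\em swap}: one of them starts along a lower layer than the other and ends along a higher one.

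\claim{1}{The theorem holds at $t$ unless $p=q\ne p'=q'$.}
Suppose that it fails. We have $|p-p'|\le1$ and $|q-q'|\le1$. If $p\ne q$ and $p'\ne q'$, it follows that $p'=q$, $q'=p$ and $|p-q|=1$, and the swap contradicts \ref{two}.

In the remaining cases, let $h$ be the common value of $p,q$ or of $p',q'$. Each of $P_t,Q_t$ meets $L_h$, and has no steps except possibly one into $L_h$ and, later, possibly one out of $L_h$. If neither starts along $L_h$, they start along $L_{h-1}$ and $L_{h+1}$. In that case, make the one that reaches $L_h$ first follow $L_h$ until that moment; this gives another swap. Treat the ends likewise. Now exactly one line starts along $L_h$, and exactly one ends along $L_h$.

If these are the same line, then it meets only $L_h$ and the other joins $L_{h-1}$ and $L_{h+1}$, contrary to \ref{one}. If they are different lines, then the swap meets only two layers, contrary to \ref{two}. This proves (1).

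\medskip
So suppose that the theorem fails at $t$, where by symmetry $p=q=h$ and $p'=q'=h+1$. Both lines are in the middle of steps from $L_h$ to $L_{h+1}$ at time $t$. Name them so that the step of $Q$ starts first. Let it run from time $t_1$ to time $t_4$, and let the step of $P$ run from $t_2$ to $t_3$.

\claim{2}{$P$ is lower before $t$, and $t_1<t_2<t_3<t_4$.}
By definition $P$ is lower after $t_2$, so by (1) it is lower before $t_2$. Neither line visits a layer at a time in $(t_2,t]$, so $P$ is lower before $t$. In the same way, applying (1) at time $\min(t_3,t_4)$ shows that the line whose step ends later is lower after $t$. Since the theorem fails, this line is $Q$. This proves (2).

\medskip
Replace $P,Q$ by $P_t,Q_t$. By their construction and (2), the sequences of layers that they visit are given by one of the following rows.
$$\begin{array}{l|l}
P&Q\\\hline
h,\ h+1&h+1,\ h,\ h+1,\ h\\
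h-1,\ h,\ h+1,\ h+2&h,\ h+1\\
h,\ h+1,\ h+2&h+1,\ h,\ h+1\\
h-1,\ h,\ h+1&h,\ h+1,\ h
\end{array}$$
The first row contradicts \ref{two}, and the second contradicts \ref{four}. The last two are exchanged by reversing both time and the order of the layers, so we may assume the third.

Let $t_5\ge t_3$ be the time of the last visit of $P$ to $L_{h+1}$. Let $y$ be the first vertex of the step of $Q$ from $L_{h+1}$ to $L_h$, and let $y'$ be the first vertex of $Q$ in $L_{h+1}$ after time $t_5$. Let $R$ be the interior of $Q[y,y']$. It visits $L_h$, but only at times at most $t_1$. It visits $L_{h+1}$ only at times in $[t_4,t_5)$.

By (S2), $P$ contains every lift of $x_h$ with time at most $t_2$, and every lift of $x_{h+1}$ with time in $[t_3,t_5]$. Hence $R$ avoids $X$. Also, $R$ avoids the line that follows $P$ until time $t_2$ and then follows $L_h$. By \ref{avoid} and \ref{replace}, we can replace $L_h$ by a cycle $L_h'$ through $x_h$ that avoids $R$.

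In the new layering, the line $L_{h+1}^{\le y}\cup Q[y,y']\cup L_{h+1}^{\ge y'}$ meets no layer except $L_{h+1}$, and it is disjoint from $P$. But $P$ contains a lift of $x_h$, and so includes a path from $L_h'$ to $L_{h+2}$. This contradicts \ref{one}, and proves \ref{key}.~\bbox

\section{Constructing the drawing}

So far we have not used the degree condition. Its role is to extend pairs of edges to pairs of disjoint lines.

\begin{thm}\label{draw}
Every reduced weightable digraph with no triad is circular.
\end{thm}
\Proof
Let $G$ be such a digraph. Define $\tG$ as before, and fix a layering. An edge of $\tG$ is {\em alive} at the times strictly between the times of its ends. It {\em passes} a vertex $v$ if it is alive at time $t(v)$.

\claim{1}{If $g$ passes $v$, there are disjoint lines containing $v$ and $g$ respectively. If two edges are alive at the same time and have distinct heads and distinct tails, there are disjoint lines containing them.}
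Start with the two given objects as paths, and repeatedly extend the path whose last vertex is earlier. That vertex has two out-neighbours, so we can choose one different from the last vertex of the other path. All other vertices of the other path are too early to be reached, so the paths remain disjoint. Both become infinite. Then extend backwards in the same way. This proves (1).

\medskip
Let $g$ pass $v$, and choose disjoint lines $P,Q$ containing $v,g$ respectively. Whether $P$ is lower before $t(v)$ depends only on the parts of $P,Q$ up to $v$ and $g$. Whether $P$ is lower after $t(v)$ depends only on their parts from $v$ and $g$ onwards. Any choice of the former parts can be combined with any choice of the latter. So by \ref{key}, the answer is independent of $P,Q$. We say that $v$ is {\em below} $g$ if $P$ is lower, and {\em above} $g$ otherwise.

Now let $e,g$ be distinct edges alive at a common time. If their heads differ, then one of them passes the head of the other, and we order $e,g$ according to whether that head is below or above the passing edge. If their tails differ, we order them in the same way, using the later tail. At least one rule applies, since there are no parallel edges.

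If both rules apply, take disjoint lines through $e,g$ as in (1). Neither has a vertex at a time strictly between the later tail and the earlier head. So the two rules agree, by \ref{key} applied at such a time. We write $e\prec g$ if $e$ is the lower edge. By construction:

\claim{2}{If $g$ passes $v$ and $e$ is incident with $v$, then $e\prec g$ if $v$ is below $g$, and $g\prec e$ otherwise.}

\claim{3}{At any time, the edges that are alive are linearly ordered by $\prec$.}
Suppose not. Then there are three edges, alive together, that are ordered cyclically. If all three have the same head, then their tails are distinct. So by reversing time if necessary, we may assume that they do not all have the same head.

If one of the three has a head $v$ strictly earlier than the other two heads, we may {\em advance} it, that is, replace it by any edge with tail $v$. By (2), the new triple is still ordered cyclically.

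We can arrange that exactly two of the edges have the same head. Indeed, suppose that the heads are distinct. Since $G$ is strongly connected, there are paths from two of the heads to a common vertex of $\tG$. Advance the two edges along these paths, and the third arbitrarily, and stop when two heads first coincide. Only one edge changes at a time, so the third head is different.

Let $v$ be the common head, and let $g$ be the third edge. While the head of $g$ is earlier than $v$, advance $g$ to an edge whose head is not $v$; this is possible because out-degrees are at least two. Eventually $g$ passes $v$. By (2), the other two edges are then on the same side of $g$, so the order is not cyclic, a contradiction. This proves (3).

\medskip
We now draw $\tG$ in a half-plane, with time as the horizontal coordinate. For each vertex $v$, consider the vertical line at time $t(v)$. On it, at heights $1,2,\ldots$, place first the edges passing $v$ that $v$ is above, in the order $\prec$, then $v$ itself, and then the other edges passing $v$, in the order $\prec$. Between consecutive vertical lines, draw each edge as a straight segment.

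By (2) and (3), any two edges in such a strip appear in the same order on both sides of it, except that they may share an end on one side. So there are no crossings. The construction is invariant under $\tau$. Sending the point with time $t$ and height $\rho$ to the point with polar coordinates $(\rho,2\pi t)$ therefore gives a circular drawing of $G$. This proves \ref{draw}.~\bbox

\noindent{\bf Proof of \ref{main}.\ \ }
We saw in the introduction that the first bullet implies the second. The converse is \ref{draw}, and the last two bullets are equivalent by \ref{equiv}. This proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{general}.\ \ }
By \ref{closed} and \ref{equiv}, $G$ has one of the six as a butterfly minor if and only if $H$ does. If $H$ has just one vertex, then it has at most one loop, so it is circular and contains none of the six. Otherwise every vertex of $H$ has an edge to another vertex and an edge from another vertex. None of these edges is contractible, so $H$ is reduced and \ref{main} applies. This proves \ref{general}.~\bbox

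\section{Covers and cylindrical grids}

Let $G$ be drawn in an annulus so that every cycle has winding number one. Fix an arc joining the two boundary components, and let $f(e)$ be the signed number of times that the edge $e$ crosses it. Then $f$ is an integer weighting. The threefold cover $G_3$ has vertex set $V(G)\times\mathbb Z_3$, with an edge from $(u,i)$ to $(v,i+f(uv))$ for each edge $uv$ and each $i$. The winding number of a cycle of $G_3$ is one third of its $f$-weight.

If $G$ is strongly connected, any two integer weightings give the same weight to every closed walk. So they differ by $\phi(u)-\phi(v)$ on each edge $uv$, for some integer function $\phi$. Hence $G_3$ and its winding numbers do not depend on the drawing.

\bigskip
\noindent{\bf Proof of \ref{cover}.\ \ }
If $G$ has a drawing without crossings as described, then $G_3$ is also drawn without crossings. Each of its cycles is then a simple closed curve with positive winding number, and so has winding number one.

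Conversely, suppose that $G$ has no such drawing. Then $G$ is weightable but not circular. By \ref{main} and \ref{three}, it has a butterfly minor $H$ that is the looped triangle, claw or book. Before each contraction we can change the weighting by a function $\phi$ so that the contracted edge has weight zero. Thus $H$ inherits an integer weighting, $H_3$ is a butterfly minor of $G_3$, and every cycle of $H_3$ lifts to a cycle of $G_3$ of the same weight.

It therefore suffices to find a closed walk in $H$ of weight six that has no closed subwalk of weight three, since this lifts to a cycle of $H_3$ with winding number two. Here are such walks, where a repeated letter indicates a loop:
\begin{itemize}
\item in the looped triangle, $a,a,a,b,b,b,c,c,a$;
\item in the looped claw, $z,a,a,z,b,b,z,c,c,z$;
\item in the looped book, $v,c,c,c,u,b,b,v,u,a,a,v$.
\end{itemize}
In each, any two visits to the same vertex are separated by weight $1$, $2$, $4$ or $5$. This proves \ref{cover}.~\bbox

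``Threefold'' cannot be changed to ``twofold'' in \ref{cover}. In the twofold cover of the looped claw, every path from one copy of $z$ to the other has weight one, and it follows that every cycle has winding number one.

\bigskip
\noindent{\bf Proof of \ref{grids}.\ \ }
Every cycle of a cylindrical grid goes once around its centre. So a cylindrical grid is weightable and has no triad, and by \ref{equiv} none of the six obstructions is a butterfly minor of it. This proves ``only if''.

Conversely, let $H$ be reduced and contain none of the six. By \ref{equiv}, it has a drawing as in the proof of \ref{draw}, with its vertices at distinct angles. We copy this drawing into a large cylindrical grid, sweeping once around. At each angle between vertices, the edges of $H$ at that angle follow the innermost cycles of the grid, one each, in their order in the drawing.

Suppose that the next vertex $v$ has its in-edges in positions $i,\ldots,j$ and its out-edges in positions $i,\ldots,j'$. We use an inward radial path to merge the in-edges onto the $i$th cycle. Then we move the edges in positions greater than $j$ by $j'-j$ places, one at a time, each along its own radial path. If $j'>j$ we move the outermost first, and if $j'<j$ the innermost first. Finally we use an outward radial path to branch from the $i$th cycle into positions $i,\ldots,j'$.

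This produces a subdigraph of the grid in which each vertex of $H$ is represented by an in-tree followed by an out-tree, and each edge by a path. It contracts to $H$. The statement about the Erd\H{o}s--P\'osa property follows from the theorem of~\cite{akkw} quoted in the introduction. This proves \ref{grids}.~\bbox

\begin{thebibliography}{99}

\bibitem{akkw} S. Akhoondian Amiri, K. Kawarabayashi, S. Kreutzer and P. Wollan, ``The Erd\H{o}s--P\'osa property for directed graphs'', arXiv:1603.02504.

\bibitem{auer} C. Auer, C. Bachmaier, F. J. Brandenburg, A. Glei{\ss}ner and K. Hanauer, ``Upward planar graphs and their duals'', {\em Theoretical Computer Science} 571 (2015), 36--49.

\bibitem{bensmail} J. Bensmail, V. Campos, A. K. Maia, N. Nisse and A. Silva, ``Deciding the Erd\H{o}s--P\'osa property in 3-connected digraphs'', in {\em Graph-Theoretic Concepts in Computer Science (WG 2023)}, Springer, 2023.

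\bibitem{bcs} E. Berger, D. Carter and P. Seymour, ``When all directed cycles have the same weight'', arXiv:2601.12746.

\bibitem{fhw} S. Fortune, J. Hopcroft and J. Wyllie, ``The directed subgraph homeomorphism problem'', {\em Theoretical Computer Science} 10 (1980), 111--121.

\bibitem{fpss} R. Fulek, M. J. Pelsmajer, M. Schaefer and D. \v{S}tefankovi\v{c}, ``Hanani--Tutte, monotone drawings, and level-planarity'', in {\em Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\bibitem{grid} K. Kawarabayashi and S. Kreutzer, ``The directed grid theorem'', in {\em Proc.\ 47th ACM Symposium on Theory of Computing} (2015), 655--664.

\bibitem{lb} C. G. Lekkerkerker and J. Ch. Boland, ``Representation of a finite graph by a set of intervals on the real line'', {\em Fundamenta Mathematicae} 51 (1962), 45--64.

\bibitem{sebo} A. Seb\H{o}, ``Minmax relations for cyclically ordered digraphs'', {\em J. Combinatorial Theory, Ser.\ B} 97 (2007), 518--552.

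\bibitem{seymour} P. Seymour, ``When all directed cycles have length three'', arXiv preprint, October 2024.

\bibitem{even} P. Seymour and C. Thomassen, ``Characterization of even directed graphs'', {\em J. Combinatorial Theory, Ser.\ B} 42 (1987), 36--45.

\bibitem{thomassen} C. Thomassen, ``The 2-linkage problem for acyclic digraphs'', {\em Discrete Mathematics} 55 (1985), 73--87.

\end{thebibliography}
\end{document}
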